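\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prp}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\numberwithin{equation}{section}

\title[Minimally nonsmoothable actions]{Minimally nonsmoothable actions of finite groups on spin four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every nontrivial finite group has a nonsmoothable locally linear action, on some connected sum of copies of $K3$ and $S^2\times S^2$, whose restriction to each proper subgroup is smoothable. For $\Z_2\times\Z_2$, the group treated by Kato, we find such an action on all of these connected sums other than $S^4$ and $S^2\times S^2$, and in particular on $K3$.
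\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A locally linear action on a smoothable 4-manifold need not be smooth for any smooth structure. Such an action is called \emph{nonsmoothable}, and gauge theory has detected many of them. K. Kiyono \cite{Ki} found nonsmoothable $\Z_p$-actions, for large primes $p$, on all closed simply connected spin 4-manifolds other than $S^4$ and $S^2\times S^2$. Nonsmoothable involutions are constructed in \cite{N1,Ba,KMT1,KMT2}.

Nonsmoothability can be invisible on subgroups. N. Nakamura \cite{N2} gave a nonsmoothable $\Z\times\Z$-action with smoothable generators. Let us call a nonsmoothable action \emph{minimally nonsmoothable} if its restriction to every proper subgroup is smoothable. Y. Kato \cite[Theorem 1.1]{Ka} constructed minimally nonsmoothable actions of $\Z_2\times\Z_2$ on a family of spin 4-manifolds, all with $b_2\ge 58$. D. Baraglia \cite{Ba} gave related $\Z_2\times\Z_2$-actions on non-spin manifolds, and nonsmoothable $\Z_{2k}$-actions for odd $k$. We know of no earlier construction for general finite groups.

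In this paper we extend Kato's theorem to all finite groups. Write $S=S^2\times S^2$. A \emph{stabilization} of an action is a connected sum with copies of $S$ along one free orbit.

\begin{thm}\label{thmA}
Let $G$ be a nontrivial finite group and let $\ell\ge0$. There are integers $a,b$ and a locally linear $G$-action on $X=aK3\cs bS$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The action is not smooth for any smooth structure on $X$.
\item Its restriction to each proper subgroup is topologically conjugate to an action which is smooth for the standard smooth structure.
\item The action stays nonsmoothable after $\ell$ or fewer stabilizations, and becomes smoothable after finitely many.
\end{enumerate}
\end{thm}

For Kato's group we can also prescribe the manifold.

\begin{thm}\label{thmB}
Let $X$ be $aK3\cs bS$ with $(a,b)\neq(0,0),(0,1)$, or $a\CP^2\cs b\overline{\CP}{}^2$ with $a+b\ge5$. Then $X$ has a nonsmoothable locally linear action and a smooth action of $\Z_2\times\Z_2$ whose restrictions to each proper subgroup are topologically conjugate.
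\end{thm}

If the $11/8$-conjecture holds, Theorem \ref{thmB} covers, up to orientation, all smoothable closed simply connected spin 4-manifolds except $S^4$ and $S^2\times S^2$. We do not decide these two cases.

The plan for Theorem \ref{thmA} is Kato's. One attaches free orbits of $E_8$-manifolds to a smooth action, obstructs smoothings by a $10/8$-type inequality, and smooths the action of a subgroup by trading $E_8$-manifolds and copies of $S$ for $K3$ surfaces. Our inequality is a direct extension of his, with the same proof. The new ingredient is a family of smooth actions of cyclic groups which contribute little to the inequality but split off many copies of $S$ over proper subgroups. A counting argument then handles all maximal subgroups at once. Theorem \ref{thmB} uses no gauge theory. It rests on the star construction \cite[\S10.4]{FQ} and the Kirby--Siebenmann invariant, which Kwasik and Vogel \cite{KV} applied earlier to involutions.

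Section 2 states the obstructions that we need. In Section 3 we assume them and construct the actions. Section 4 sets up the monopole map, and Section 5 proves the obstructions.

\section{Main obstructions}

Manifolds are oriented. Actions preserve orientation, and the stabilizer of each component acts effectively on it. If $Y$ is a locally linear $G$-manifold, $Y^\circ$ denotes the union of the free orbits. Its complement has codimension at least two, so $Y^\circ$ is connected when $Y$ is.

Fix a homomorphism $\chi:G\to\{\pm1\}$, possibly trivial, and put
\[
G_0=\ker\chi,\qquad \hat G=\{(g,z)\in G\times\{\pm1,\pm i\}\mid z^2=\chi(g)\}.
\]

\begin{df}
A \emph{$\chi$-spin structure} on a smooth 4-dimensional $G$-manifold is a spin structure, together with an action of $\hat G$ on the principal $Spin(4)$-bundle which covers the action of $G$ on frames and in which $(1,-1)$ acts as $-1$.
\end{df}

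We always let $g\in G_0$ act on spinors as $(g,1)$. Let $\lambda$ be the real line bundle over $Y^\circ/G$ defined by $\chi$. Since $\hat G$ is the pull-back of $Spin(2)\to SO(2)$ by $\chi$, a $\chi$-spin structure on $Y^\circ$ is the same as a spin structure on $T(Y^\circ/G)\oplus\lambda\oplus\lambda$.

Let $Y$ be a closed $\chi$-spin $G$-manifold, with spinor bundles $\Sp^\pm$ and Dirac operator $D$. Let $b_0^\chi,b_1^\chi,b_+^\chi$ be the multiplicities of $\chi$ in $H^0,H^1,H^+$ with real coefficients. Let $d(Y)$ be the multiplicity of the character $(g,z)\mapsto z$ in the complex virtual representation $\ind D$ of $\hat G$. We set
\[
e(Y)=b_0^\chi(Y)-b_1^\chi(Y)+b_+^\chi(Y)-d(Y).
\]
The representation $\ind D$ is quaternionic, so its character is real. Taking the real part of the usual formula for a multiplicity gives
\begin{equation}\label{eq:d}
d(Y)=\frac1{|G|}\Bigl(-\frac{\sigma(Y)}8+\sum_{1\ne g\in G_0}\ind_gD\Bigr).
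\end{equation}
By the $G$-spin theorem \cite{AB,AS}, $\ind_gD$ is a sum over the components of $Y^g$. An orientable surface contributes a multiple of its self-intersection number. The contribution of an isolated point depends only on the conjugacy class of the element of $Spin(4)$ by which $g$ acts there.

\begin{thm}\label{thm:ineq}
If $Y$ is connected and $b_1(Y)=0$, then $b_+^\chi(Y)\ge d(Y)$. In particular $e(Y)\ge0$.
\end{thm}

For $\Z_2$ and $\Z_2\times\Z_2$ with $\chi\neq1$ this is \cite[Theorems 2.3 and 2.4]{Ka}. For $\chi=1$ it is a weak form of the orbifold $10/8$-inequality \cite{FF}. See also \cite{Br,Mo} for cyclic groups.

To apply the theorem we must compute $d$ in an unknown smooth structure. We do this under the following condition.

\begin{df}
A smooth action is \emph{admissible} if, for each point $x$, the group $G_x\cap G_0$ is cyclic and one of the following holds.
\begin{enumerate}[\rm(i)]
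\item Its order is odd, and for each nontrivial element the fixed component through $x$ is an orientable surface of self-intersection zero.
\item Its order $m$ is even, and some generator acts in oriented coordinates at $x$ as $\mathrm{diag}(\omega,\omega^{\pm1})$, where $\omega=\exp(2\pi i/m)$.
\end{enumerate}
\end{df}

Let $Y$ be connected and let $Z$ be a closed simply connected topological 4-manifold. We write $Y\cs_GZ$ for the connected sum of $Y$ and $G\times Z$ along a free orbit. The action on it is locally linear. Let $E$ be the closed simply connected topological 4-manifold with negative definite form $E_8$.

\begin{thm}\label{thm:obs}
Let $Y$ be a closed simply connected admissible $\chi$-spin $G$-manifold. If $2k>e(Y)$, then the action on $Y\cs_G2kE$ is nonsmoothable.
\end{thm}

\section{Examples of minimally nonsmoothable actions}

The sum $Y\cs_GZ$ is obtained from an ordinary connected sum with the connected manifold $Y^\circ/G$. So its equivariant homeomorphism type depends only on $Y$ and on the oriented homeomorphism type of $Z$. For $H\le G$ we have homeomorphisms
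\begin{equation}\label{eq:trade}
Y\cs_GZ\cong Y\cs_H[G:H]Z,\qquad 2E\cs3S\cong K3.
\end{equation}
The first is $H$-equivariant, and the second follows from Freedman's classification \cite{FQ}.

\subsection{Three operations}

We use the following operations on closed $\chi$-spin $G$-manifolds.

\emph{Point sum.} Let $p,q$ lie in different orbits and have the same stabilizer $K\le G_0$. Suppose that there is an orientation-reversing isometry between their tangent spaces whose lift to spin frames is $K$-equivariant. (The lift exchanges $\Sp^+$ and $\Sp^-$.) Form the connected sum along $Gp$ and $Gq$.

\emph{Surgery.} Take an embedded loop in $Y^\circ/G$ with trivial monodromy. Do surgery on its $|G|$ lifts, using the framing of the loop for which the $\chi$-spin structure extends.

\emph{Circle sum.} Let $C=\langle g\rangle\le G$. Let $Y$ be a simply connected $G$-manifold, and let $B$ be a simply connected $\chi|_C$-spin $C$-manifold. Choose embedded loops with monodromy $g$ in $Y^\circ/G$ and in $B^\circ/C$. Remove their neighbourhoods $S^1\times D^3$ and glue the boundaries by a bundle map. Upstairs this joins $Y$ to $G\times_CB$. Twisting by the generator of $\pi_1SO(3)$ exchanges the two spin structures on $S^1\times D^3$, so we can choose the gluing to match the $\chi$-spin structures.

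The circles upstairs are null-homotopic and the circle sum is spin. Hence, if we forget the action, a circle sum is diffeomorphic to
\begin{equation}\label{eq:circle}
Y\cs[G:C](B\cs S).
\end{equation}

\begin{lem}\label{lem:e}
We have $e(G\times_CB)=e(B)$. A point sum lowers $e$ by one, and a surgery raises $e$ by one. A circle sum has invariant $e(Y)+e(B)$.
\end{lem}

\begin{proof}
The first statement is Frobenius reciprocity. By Poincar\'e duality, $2(b_0^\chi-b_1^\chi+b_+^\chi)$ is the multiplicity of $\chi$ in the sum of the equivariant Euler characteristic and the equivariant signature. The trace of each operation is a $\chi$-spin cobordism, so the equivariant signature and $\ind D$ do not change. The equivariant Euler characteristic changes by $-2\R[G/K]$, $2\R[G]$ and $0$ respectively. Finally, $\chi$ occurs once in $\R[G/K]$ for every $K\le G_0$.
\end{proof}

\begin{lem}\label{lem:split}
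\begin{enumerate}[\rm(1)]
\item Suppose that a spin manifold is obtained from a connected smooth $H$-manifold $Y'$ by surgery on the lifts of $f$ disjoint framed loops which are null-homotopic in $(Y')^\circ/H$. Then it is $H$-diffeomorphic to $Y'\cs_HfS$.
\item Let $H\le G$, and suppose that $B$ is $(H\cap C)$-diffeomorphic to $B'\cs_{H\cap C}fS$. Then a circle sum of $Y$ and $B$ is $H$-diffeomorphic to $Y'\cs_HfS$, where $Y'$ is formed by using $B'$ in place of $B$ on one $H$-orbit of copies of $B$. For circle sums along disjoint loops of $Y^\circ/G$, the numbers $f$ add.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Homotopic collections of loops in a 4-manifold are isotopic. So each surgery adds an $S^2$-bundle over $S^2$ to the quotient. This bundle is trivial because the result upstairs is spin.

(2) The $H$-orbit of the first copy of $B$ is $H\times_{H\cap C}B$. It is attached along one loop in $B^\circ/(H\cap C)$. The punctured summands $S$ are regular neighbourhoods of 2-complexes, so the loop can be isotoped off them. This isotopy does not affect the other circle sums.
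\end{proof}

\subsection{Cyclic group actions}

A \emph{block} for a cyclic group $C$ with a character $\chi$ is a closed simply connected admissible $\chi$-spin $C$-manifold. In this subsection $\cong$ means equivariant diffeomorphism.

\begin{prp}\label{prp:odd}
Let $C$ have odd order $n>1$, and let $f\ge1$. There is a block $B$ with $e(B)=1$ such that, for each proper subgroup $C'$, we have $B\cong B'\cs_{C'}fS$ for some $B'$. Both $B$ and $B'$ are diffeomorphic to connected sums of copies of $S$.
\end{prp}

\begin{proof}
Let $C$ rotate $S^3$ about a great circle, and take $x$ off this circle. For $C'\le C$, let $T(C')$ be the $C'$-manifold obtained from $S^1\times S^3$ by surgery on $S^1\times C'x$ with the product framings. It is spin, and $T(1)=S^4$. For $y\in Cx\setminus C'x$, the circle $S^1\times\{y\}$ is null-homotopic in $T(C')^\circ$, because it is parallel to a surgered circle. Lemma \ref{lem:split}(1) gives
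\[
T(C)\cong T(C')\cs_{C'}([C:C']-1)S.
\]
Taking $C'=1$ shows that $T(C)$ is diffeomorphic to $(n-1)S$. Likewise $T(C')$ is diffeomorphic to $(|C'|-1)S$.

Let $B$ be the connected sum of $f$ copies of $T(C)$ at fixed points. It has the stated splittings. The action lifts to the spin bundle because $n$ is odd. Since $S^3/C=S^3$, we have $T(C)/C=S^4$ and $B/C=S^4$. So $H^2(B;\R)^C=0$, and the fixed surface has self-intersection zero. Thus $B$ is admissible and $b_+^\chi=0$. Also $d=0$ by \eqref{eq:d}. Hence $e(B)=b_0^\chi=1$.
\end{proof}

\begin{prp}\label{prp:even}
Let $C=\langle g\rangle$ have order $n=2m$, a power of two. Let $\chi(g)=-1$ and $K=\langle g^2\rangle$. There is a block $B\cong B'\cs_KfS$ with
\[
(e(B),f)=\begin{cases}(0,1)&\text{if } n=2,4,\\ (1,7)&\text{if } n\ge8.\end{cases}
\]
Each of $B$ and $B'$ has the intersection form of some $aK3\cs bS$.
\end{prp}

\begin{proof}
For $n=2$ we use Kato's block: $B=S$, with $g$ rotating one factor by $\pi$. This involution has 2-dimensional fixed set, so its lifts have order four and define a $\chi$-spin structure. It acts trivially on homology and $\sigma=0$, so $e=0$.

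Now let $m\ge2$, $h=g^2$ and $\omega=\exp(2\pi i/m)$. A $\chi$-spin structure is given by a lift $\tilde g$ with $\tilde g^n=1$, representing $(g,i)$. Then $(h,1)$ acts as $-\tilde g^2$. We use three complex surfaces, on each of which the action is free outside a finite set. On a spin complex surface with canonical bundle $\mathcal K$ we have $\Sp^+=\mathcal K^{1/2}\oplus\mathcal K^{-1/2}$.

\smallskip
\emph{The surface $P_+$.} Let $P_+=\CP^1\times\CP^1$ with $g(x,y)=(y,\omega x)$, so that $h(x,y)=(\omega x,\omega y)$. The only involution in $C$ is $(x,y)\mapsto(-x,-y)$, which has four fixed points. The point $p_+=(0,\infty)$ has stabilizer $K$, and $h$ acts there as $\mathrm{diag}(\omega,\bar\omega)$.

At $(0,0)$ we have $\det dg=-\omega$, so $\tilde g^2$ acts on the fibre of $\mathcal K^{-1/2}$ by $-\omega$. In particular $\tilde g^n=1$. The bundle $\mathcal K^{-1/2}$ has degree one on $\{0\}\times\CP^1$, so $\tilde g^2$ acts on its fibre at $p_+$ by $-\omega\cdot\omega^{-1}=-1$. Thus $(h,1)$ acts on $\Sp^+_{p_+}$ by $+1$.

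The K\"ahler class spans $H^+$ and is invariant, and there is an invariant metric of positive scalar curvature. Hence $b_+^\chi=d=0$ and $e(P_+)=0$.

\smallskip
\emph{The surface $P_-$, for $n=4,8$.} By Nikulin \cite{Ni}, there are $K3$ surfaces with symplectic automorphisms of orders $4$ and $8$, and symplectic automorphisms of orders $2,4,8$ have $8,4,2$ fixed points respectively. Let $P_-$ be a $K3$ surface with $g$ symplectic of order $n$. Choose a point $p_-$ fixed by $h$ and not by $g$. There $h$ acts as $\mathrm{diag}(\omega,\bar\omega)$, since it has determinant one and $m\le4$.

Choose $\tilde g$ to fix a holomorphic trivialization of $\mathcal K^{1/2}$. Then $(h,1)$ acts by $-1$ on $\Sp^+_{p_-}$, and also on $\ind D=H^0(\mathcal K^{1/2})\oplus H^2(\mathcal K^{1/2})$. So $d=0$. The action on $H^+$ is trivial, and hence $e(P_-)=0$.

\smallskip
\emph{The surface $Z$, for $n\ge8$.} Let $Z\subset\CP^3$ be the Fermat surface of degree $m$, with the $K$-action
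\[
h[x_0:x_1:x_2:x_3]=[\omega x_0:\omega x_1:x_2:x_3].
\]
It is simply connected. The action is free outside the $2m$ points where $x_0=x_1=0$ or $x_2=x_3=0$. At each of these, $h$ acts as a scalar $\omega^{\pm1}$. A lift of $h$ therefore acts on the fibre of $\Sp^-$ by $+1$ or $-1$, which we call the \emph{sign} of the point.

By the residue formula, $\mathcal K$ is equivariantly $\mathcal O(m-4)$ twisted by $\omega^2$. The eigenvalues of $h^*$ on $H^{2,0}$ are thus $\omega^s$ with $2\le s\le m-2$. So the invariant part of $H^+$ is spanned by the K\"ahler class. The two lifts of $K$ are given by $\mathcal K^{1/2}=\mathcal O(m/2-2)$ twisted by $\pm\omega$. The eigenvalues on $H^0(\mathcal K^{1/2})$ are $\pm\omega^s$ with $1\le s\le m/2-1$, and none of them is $1$. Moreover $H^1(\mathcal K^{1/2})=0$, and $H^2(\mathcal K^{1/2})$ is dual to $H^0(\mathcal K^{1/2})$. Since $\chi|_K=1$, we get $d(Z)=0$ and $e(Z)=2$ for either lift.

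\smallskip
\emph{Assembly.} If $n=4$, then $(h,1)$ acts on $(\Sp^+,\Sp^-)$ by $(1,-1)$ at $p_+$ and by $(-1,1)$ at $p_-$. Let $B_0$ be the point sum of $P_+$ and $P_-$ at these points, and put $r=2$. Then $e(B_0)=-1$.

If $n\ge8$, put $r=8$ and choose eight fixed points of $Z$. For $n\ge16$ there are at least sixteen fixed points, and we choose the lift and the points so that all eight signs are $+1$. A point of sign $\pm1$ admits a point sum with $p_\pm$. Indeed, conjugating one coordinate identifies the two rotations, and their lifts then agree because the signs do. Let $B_0$ be obtained from $C\times_KZ$ by attaching eight surfaces $P_\pm$ in this way. Then $e(B_0)=2-8=-6$.

In both cases van Kampen's theorem gives
\[
\pi_1(B_0^\circ/C)=\langle g_1,\dots,g_r\mid g_1^2=\dots=g_r^2,\ g_1^n=1\rangle,
\]
where each $g_s$ has monodromy $g$. Let $B$ be the result of surgery on loops representing $u_s=g_sg_1^{-1}$ for $2\le s\le r$. Then $\pi_1(B^\circ/C)=C$, so $B$ is simply connected. By Lemma \ref{lem:e}, $e(B)=e(B_0)+r-1$, which is the stated value. At each point the stabilizer in $K$ acts by scalars or through $SU(2)$, so $B$ is admissible.

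The loop $u_s$ has two lifts to the double cover $B_0^\circ/K$. They represent $u_s$ and
\[
g_1u_sg_1^{-1}=g_1g_sg_1^{-2}=g_1g_s^{-1}=u_s^{-1}.
\]
Let $B'$ be the $K$-manifold obtained by surgery on the first lift of each $u_s$. The second lifts are null-homotopic in $(B')^\circ/K$. Lemma \ref{lem:split}(1) gives $B\cong B'\cs_K(r-1)S$.

Finally, $P_\pm$ and $Z$ satisfy $\sigma\le0$ and $b_2\ge\frac{11}8|\sigma|$. For $Z$ this follows from $b_2=m^3-4m^2+6m-2$ and $\sigma=-m(m^2-4)/3$. Point sums and surgeries on circles preserve $\sigma$ and do not lower $b_2$. So $B$ and $B'$ satisfy the same inequalities. The last assertion now follows from Rokhlin's theorem and the classification of indefinite even forms.
\end{proof}

\subsection{Actions of arbitrary finite groups}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $V$ be the largest elementary abelian 2-group quotient of $G$. Choose $\chi$ nontrivial if $V\ne1$, and trivial otherwise. For each $v\in V$ with $\chi(v)=-1$, choose a preimage $g_v\in G$ whose order is a power of two. Let $A$ be the number of these $v$. Let $o$ be the number of nontrivial elements of odd order in $G$.

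Starting from $G\times S^4$, do one point sum for each generator and one surgery for each relator in a presentation of $G$. This gives a simply connected free $\chi$-spin $G$-manifold $Y_0$ of signature zero. Put $e_0=e(Y_0)+o+\ell$, which is nonnegative.

By Wall \cite{W1}, closed simply connected smooth 4-manifolds with isomorphic forms become diffeomorphic after adding enough copies of $S$. Consider $Y_0$ and the manifolds $B,B'$ given by Proposition \ref{prp:even} for the groups $\langle g_v\rangle$. There is a number $c\ge0$ such that each $M$ in this finite list has a diffeomorphism
\begin{equation}\label{eq:wall}
M\cs cS\cong (a_MK3\cs b_MS)\cs cS,\qquad a_M,b_M\ge0.
\end{equation}
Choose integers $\nu,k,f$, in this order, with
\[
\nu\ge6(e_0+2)+2c,\qquad e_0+\nu A<2k\le e_0+\nu A+2,\qquad f=3k|G|+c.
\]

Form $Y$ by circle sums of $Y_0$, along disjoint loops, with the following blocks.
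\begin{itemize}
\item For each nontrivial $g$ of odd order, one block for $\langle g\rangle$ from Proposition \ref{prp:odd}, with parameter $f$.
\item For each $g_v$, blocks for $\langle g_v\rangle$ from Proposition \ref{prp:even}. We take $7\nu$ copies if the order of $g_v$ is $2$ or $4$, and $\nu$ copies otherwise.
\end{itemize}
Then $Y$ is simply connected and admissible, and $e(Y)\le e(Y_0)+o+\nu A$ by Lemma \ref{lem:e}. Set
\[
X=Y\cs_G2kE.
\]
For $0\le s\le\ell$ we have $e(Y\cs_GsS)=e(Y)+s<2k$. So $X\cs_GsS$ is nonsmoothable by Theorem \ref{thm:obs}. On the other hand, $X\cs_G3kS\cong Y\cs_GkK3$ is smoothable. This proves (1) and (3).

It suffices to prove (2) for a maximal subgroup $H$. We claim that $Y$ is $H$-diffeomorphic to $Y'\cs_HFS$ with
\begin{equation}\label{eq:F}
F\ge3k[G:H]+c.
\end{equation}
Suppose first that $H$ misses an element $g$ of odd order. Then $H\cap\langle g\rangle$ is a proper subgroup of $\langle g\rangle$, and Lemma \ref{lem:split}(2) gives the claim with $F=f$.

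Otherwise $H$ contains the normal subgroup generated by the elements of odd order. The quotient by this subgroup is a 2-group, so $H$ has index two. Thus $H$ is the kernel of a nontrivial character $\psi$ of $V$, and $A\ge1$. Among the $v$ with $\chi(v)=-1$, all satisfy $\psi(v)=-1$ if $\psi=\chi$, and exactly half do otherwise. For each of these we have $H\cap\langle g_v\rangle=\langle g_v^2\rangle$, so the blocks for $g_v$ contribute $7\nu$ to $F$. Hence
\[
F\ge\tfrac72\nu A\ge3\nu A+3(e_0+2)+c\ge6k+c,
\]
which proves the claim.

By \eqref{eq:trade} and \eqref{eq:F}, $X$ is $H$-homeomorphic to the smooth $H$-manifold
\[
Y'\cs_H\bigl(k[G:H]K3\cs(F-3k[G:H])S\bigr).
\]
By \eqref{eq:circle}, the underlying smooth manifold is a connected sum of $Y_0$, manifolds $B$ and $B'$, $K3$ surfaces, and at least $c$ copies of $S$. The summands from Proposition \ref{prp:odd} are already standard. Applying \eqref{eq:wall} to the others, one at a time, shows that the manifold is diffeomorphic to some $aK3\cs bS$. The numbers $a,b$ are determined by the intersection form of $X$, so they do not depend on $H$.
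\end{proof}

\subsection{Actions of $\Z_2\times\Z_2$}

We first recall some surgery theory. Let $W$ be a compact connected topological 4-manifold, and let $\phi:W'\to W$ be an orientation-preserving homotopy equivalence which is a homeomorphism on the boundary. Let $\kappa(\phi)\in H_2(W;\Z_2)$ be Poincar\'e dual to the 2-dimensional part of its normal invariant. This class is natural under extension of $\phi$ by the identity. For closed $W$ the Kirby--Siebenmann invariants satisfy
\begin{equation}\label{eq:ks}
ks(W')-ks(W)=\kappa(\phi)\cdot\kappa(\phi);
\end{equation}
see \cite{KT}. The next lemma is a combination of known results.

\begin{lem}\label{lem:surg}
Suppose that $|\pi_1W|\le2$. Then every class in $H_2(W;\Z_2)$ is $\kappa(\phi)$ for some $\phi$. If $\kappa(\phi)$ is represented by a map of $S^2$ and has square zero, then $\phi|_{\partial W'}$ extends to a homeomorphism $W'\to W$.
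\end{lem}

\begin{proof}
Topological surgery and the $s$-cobordism theorem hold for finite fundamental groups \cite{FQ}. For our groups $Wh=0$ and $L_5=0$, and $L_4$ is detected by the signatures of the manifold and of its universal cover \cite[\S13A]{W2}. Normal maps relative to the boundary are classified by $\kappa$ and by one eighth of the signature difference, and these two invariants are independent. The signature difference is multiplicative in covers, so the surgery obstruction vanishes when it does. Hence $\kappa$ is a bijection from the structure set of $W$ relative to the boundary to $H_2(W;\Z_2)$.

For $\alpha\in\pi_2W$, the Novikov pinch map is a self-equivalence of $W$ which is the identity on the boundary. It has $\kappa=(1+\alpha\cdot\alpha)\alpha$ modulo two, by \cite{CH} and \cite[Theorem 18]{KT}. So in the second statement $\phi$ is equivalent in the structure set to such a self-equivalence.
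\end{proof}

Let $G=\langle t,g\rangle=\Z_2\times\Z_2$. Let $N$ be a thin closed tubular neighbourhood of $\RP^2$ in $\CP^2$. The class $[\RP^2]\in H_2(N;\Z_2)$ has square one. Choose $\phi:N^*\to N$ with $\kappa(\phi)=[\RP^2]$.

\begin{prp}\label{prp:star}
Let $G$ act smoothly on a closed simply connected 4-manifold $Y$. Assume the following.
\begin{enumerate}[\rm(a)]
\item $Y/G$ is a topological manifold.
\item $Y^t$ is a connected surface with simply connected complement.
\item $N$ is smoothly embedded in $Y^\circ/G$, and the generator of $\pi_1N$ has monodromy $t$.
\end{enumerate}
Let $X$ be the locally linear $G$-manifold obtained by replacing $N$ with $N^*$. Then $X$ is nonsmoothable. For each proper subgroup $H$ there is an $H$-homeomorphism $X\to Y$ which is the identity near $Y^G$.
\end{prp}

\begin{proof}
The orbit space of a smooth action of a finite group is triangulable \cite{Il}. A triangulated 4-manifold is a PL manifold, by the 3-dimensional Poincar\'e conjecture, and so has $ks=0$. Thus $ks(Y/G)=0$, and \eqref{eq:ks} gives $ks(X/G)=1$. Hence the action on $X$ is nonsmoothable.

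Suppose that $t\notin H$. We may assume that $|H|=2$. The preimage of $N$ is then $H\times\tilde N$, where the universal cover $\tilde N$ is the disc bundle of $T^*S^2$. Every class in $H_2(\tilde N;\Z_2)$ is spherical and has square zero. By Lemma \ref{lem:surg}, the universal cover of $N^*$ is homeomorphic to $\tilde N$ relative to the boundary. Extend this homeomorphism $H$-equivariantly, and by the identity elsewhere.

Now let $H=\langle t\rangle$. Let $W$ be the quotient by $H$ of the complement of a thin open tubular neighbourhood of $Y^t$. By (b), $\pi_1W=\Z_2$ and $\partial W$ is connected. The manifold $W$ contains two disjoint copies of $N$, with cores $R_1$ and $R_2$. Replacing both by $N^*$ gives a homotopy equivalence $W'\to W$ with $\kappa=[R_1]+[R_2]$. This class has square zero. In the exact sequence
\[
\pi_2W\longrightarrow H_2(W;\Z_2)\longrightarrow H_2(B\Z_2;\Z_2)=\Z_2,
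\]
each $[R_s]$ maps to the generator, so $\kappa$ is spherical. By Lemma \ref{lem:surg}, $W'$ is homeomorphic to $W$ relative to the boundary. Take the lift to the double covers which is the identity on the boundary, and extend it by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $q=x_0^2+x_1^2+x_2^2$. Choose a positive definite real quartic form $p$ whose zero set in $\CP^2$ is smooth and transverse to the conic $q=0$. Both curves miss $\RP^2$, so we may assume that they miss $N$.

\smallskip
\emph{The manifold $K3$.} Let $Y\to\CP^2$ be the branched $G$-cover defined by $u^2=q(x)$ and $v^2=p(x)$, where $t$ negates $u$ and $g$ negates $v$. It is the double cover of the quadric $Q=\{u^2=q(x)\}=\CP^1\times\CP^1$ branched along a smooth curve of bidegree $(4,4)$. So it is a $K3$ surface, and (a) holds. The generator of $\pi_1\RP^2$ lifts to a real path from $(x,u,v)$ to $(-x,u,v)$. Since $u$ and $v$ have weights one and two, the end point equals $(x,-u,v)$. This proves (c).

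The fixed set $Y^t=\{u=0\}$ is a connected curve of square $4$. Its class is primitive because the intersection form is even, so $H_1(Y\setminus Y^t)=0$. The complement of the nodal curve $pq=0$ has abelian fundamental group, by the theorem of Deligne and Fulton \cite{De}. The same holds for its cover $Y\setminus\{uv=0\}$, and hence for $Y\setminus Y^t$. This proves (b).

\smallskip
\emph{The manifold $2S$.} Let $G$ act on $S^4\subset\C^2\oplus\R$ by $t=(-1,1,1)$ and $g=(1,-1,1)$. Let $Y$ be the connected sum of $S^4$ and $G\times_{\langle t\rangle}Q$ along orbits with stabilizer $\langle t\rangle$. Then $Y=2S$ and $Y/G=\CP^2$, and (c) holds as before. The set $Y^t$ is a sphere. Its complement is a union of two simply connected pieces, each homotopy equivalent to the affine quadric $Q\setminus Q^t\simeq S^2$, with connected intersection. So (b) holds.

\smallskip
\emph{Connected sums.} Consider the above action on $K3$, the action on $S$ by rotations of the two factors, and the diagonal actions on $\CP^2$ and $\overline{\CP}{}^2$. Their orbit spaces are manifolds, and each has at least three fixed points. At each fixed point, as at those of $2S$, the tangent representation is a sum of two distinct nontrivial complex characters. Any two such representations agree after an automorphism of $G$, and each has an orientation-reversing self-equivalence. So we can attach any number of these manifolds at $G$-fixed points, to both $X$ and $Y$. The homeomorphisms of Proposition \ref{prp:star} extend by the identity, and $ks(X/G)$ remains $1$.

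This proves the theorem for all the spin manifolds in the statement. It also covers $a\CP^2\cs b\overline{\CP}{}^2$ with $a,b\ge2$ and $a+b\ge5$, which is diffeomorphic to $2S\cs(a-2)\CP^2\cs(b-2)\overline{\CP}{}^2$.

In the remaining cases we may assume that $a\ge4$, after reversing orientation. Let $Y_1=(a-4)\CP^2\cs b\overline{\CP}{}^2$ carry a connected sum of diagonal actions. Let $*\CP^2$ be the manifold homotopy equivalent to $\CP^2$ with $ks=1$. Put $Y=Y_1\cs_G\CP^2$ and $X=Y_1\cs_G(*\CP^2)$. Then $ks(X/G)=1$. By Freedman's classification $2(*\CP^2)\cong2\CP^2$, so \eqref{eq:trade} shows that $X$ and $Y$ are $H$-homeomorphic for each proper subgroup $H$.
\end{proof}

\section{A twisted version of the Seiberg--Witten theory}

\subsection{The monopole map}

Let $Y$ be as in Theorem \ref{thm:ineq}, with an invariant metric. The monopole map of the spin structure is
\[
SW=\mathcal L+\mathcal Q:\ i\,\mathrm{Im}\,\mathrm{d}^*\oplus\Gamma(\Sp^+)\longrightarrow i\Omega^+\oplus\Gamma(\Sp^-),
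\]
where $\mathrm{Im}\,\mathrm{d}^*\subset\Omega^1$, the linear part is $\mathcal L=(\mathrm{d}^+,D)$, and $\mathcal Q$ is quadratic. It is equivariant for $\hat G\times Pin(2)$. The element $j\in Pin(2)$ acts on forms by $-1$, and on spinors by quaternionic multiplication.

Let $V$ and $W$ be the sums of the eigenspaces of $\mathcal L^*\mathcal L$ and $\mathcal L\mathcal L^*$ with eigenvalue at most $\Lambda$. Furuta \cite{Fu} proved that, for large $R$ and then large $\Lambda$, the map $\mathrm{pr}_W\circ SW$ has no zero on the sphere of radius $R$ in $V$. As in \cite{Br}, the eigenspaces and the projection are invariant. So we obtain a $\hat G\times Pin(2)$-map of unit spheres $S(V)\to S(W)$.

\subsection{The invariant part}

We generalize the involution $I$ of \cite{Ka}. Let $I(g,i^s)$ be the action of $((g,i^s),j^{-s})\in\hat G\times Pin(2)$. This defines an action $I$ of $\hat G$ which commutes with $\langle j\rangle=\Z_4$.

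A form $\alpha$ is $I$-invariant exactly when $g\alpha=\chi(g)\alpha$ for all $g$. Use $j$ as the complex structure on spinors. This does not change the isomorphism class of any eigenspace as a complex representation of $\hat G$, because $i$ and $j$ are conjugate unit quaternions. The $I$-invariant spinors then form the isotypic part of the character $(g,z)\mapsto z$.

The operator $\mathrm{d}^+$ is injective on $\mathrm{Im}\,\mathrm{d}^*$ and has cokernel $H^+$. So we get a $\Z_4$-map
\begin{equation}\label{eq:map}
S(V^I)\to S(W^I),\qquad V^I=\tilde\R^{\,p}\oplus\C^{q+d(Y)},\quad W^I=\tilde\R^{\,p+b_+^\chi(Y)}\oplus\C^q,
\end{equation}
for some $p,q\ge0$. Here $j$ acts by $-1$ on $\tilde\R$ and by $i$ on $\C$.

\section{Proof of the main obstructions}

\subsection{Proof of Theorem \ref{thm:ineq}}

We follow \cite{Br,Ka}. The join of \eqref{eq:map} with itself is a $\Z_4$-map between the spheres of the complexifications. Its cone has a $K$-theoretic degree $\alpha\in R(\Z_4)$, defined by the equivariant Thom isomorphism. Restriction to the origin gives
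\[
\alpha\cdot\lambda_{-1}(V^I\otimes\C)=\lambda_{-1}(W^I\otimes\C),
\]
where $\lambda_{-1}$ is the alternating sum of exterior powers. Take the trace of $j$. Each summand $\tilde\R$ gives a factor $2$, and each summand $\C$ gives a factor $(1-i)(1+i)=2$. Hence $\mathrm{tr}_j\alpha=2^{\,b_+^\chi(Y)-d(Y)}$. This is an algebraic integer, so $b_+^\chi(Y)\ge d(Y)$. \qed

\subsection{Invariance of the fixed point data}

Spin structures are defined for topological tangent bundles. On a smooth manifold they correspond bijectively to the usual ones, because $TOP/O$ is 2-connected. For involutions, the topological invariance of spin data at fixed points was used by Nakamura \cite{N1}. We need the following version.

\begin{lem}\label{lem:local}
Let a cyclic group $K$ of even order $m$ act on a 4-manifold $U$, freely outside a fixed point $x$. Fix a topological spin structure on $(U\setminus x)/K$. Each invariant smooth structure on $U$ then determines a lift $K\to Spin(4)$ of its tangent representation at $x$. Suppose that, in one such structure, a generator acts at $x$ as $\mathrm{diag}(\omega,\omega^{\pm1})$ with $\omega=\exp(2\pi i/m)$. Then the lifts for all invariant smooth structures are conjugate.
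\end{lem}

\begin{proof}
Take a linear ball $\Delta$ about $x$ for the given structure, and a linear ball $\Delta'\subset\mathrm{int}\,\Delta$ for a second one. The region between them is a simply connected homology cobordism. So its quotient $M$ is a topological $h$-cobordism between the lens spaces $L=\partial\Delta/K$ and $L'=\partial\Delta'/K$.

Let the generator act on $\Delta'$ as $\mathrm{diag}(\omega^r,\omega^s)$, with $r,s$ prime to $m$. The $\rho$-invariant is preserved by topological $h$-cobordisms \cite[\S14B, \S14E]{W2}. This gives
\[
\cot(\pi r/m)\cot(\pi s/m)=\pm\cot^2(\pi/m),
\]
with the sign as in the hypothesis. For $m>2$, the function $|\cot(\pi r/m)|$ attains its maximum only at $r\equiv\pm1$. So the two tangent representations are isomorphic as oriented representations. For $m=2$ this is automatic. Use such an isomorphism to identify $L$ with $L'$. The two lifts of the representation correspond to the two spin structures on $L$. It remains to show that each spin structure on $M$ restricts to the same spin structure at both ends.

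Glue the ends of $M$ to get a closed oriented 4-manifold $\bar M$. Its fundamental group is $\Z\times K$, and its universal cover is homotopy equivalent to $S^3$. So $H^2(\bar M;\Z_2)=H^2(\Z\times K;\Z_2)$ has a basis $\beta,\tau\epsilon$, where $\beta$ is the reduction of an integral torsion class, $\tau\in H^1(\Z;\Z_2)$ and $\epsilon\in H^1(K;\Z_2)$. Both basis elements have square zero. By Wu's formula $\bar M$ is spin. Hence one spin structure on $M$ has equal restrictions to the two ends. The only other one is its twist by $\epsilon$, which has the same property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}

Suppose that $X=Y\cs_G2kE$ has an invariant smooth structure. We first give it a $\chi$-spin structure. We have $X^\circ/G=(Y^\circ/G)\cs2kE$. Since $E$ is simply connected and spin, the spin structure on $T(Y^\circ/G)\oplus\lambda\oplus\lambda$ extends as a topological spin structure over the new summand. This yields a $\chi$-spin structure on $X^\circ$ for the new smooth structure.

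The underlying spin structure extends over $X$, because near $X\setminus X^\circ$ it agrees topologically with that of $Y$. Since $X$ is simply connected, each $g\in G$ has exactly two lifts to the spin bundle of $X$. It has at most two lifts over the connected set $X^\circ$. So the action of $\hat G$ extends over $X$ as well.

Now compare \eqref{eq:d} for $X$ and for $Y$. Each $g\ne1$ in $G_0$ has the same fixed set in both. The fixed surfaces have homological self-intersection zero, so they contribute nothing in either case. An isolated fixed point $x$ makes the same contribution in both cases, by Lemma \ref{lem:local} applied to $G_x\cap G_0$. Since $\sigma(X)=\sigma(Y)-16k|G|$, we obtain $d(X)=d(Y)+2k$.

Finally, $b_+^\chi(X)=b_+^\chi(Y)$ because $E$ is negative definite. Thus $e(X)=e(Y)-2k<0$, which contradicts Theorem \ref{thm:ineq}. \qed

\end{document}
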